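\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ba}{\mathbf a}
\newcommand{\bm}{\mathbf m}
\newcommand{\Z}{\mathbf Z}

\title{A tau function for the $(k,3)$-configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin, Jimbo, Miwa, Mukhin and Takeyama found a degree preserving bijection
between sequences of non-negative integers with $a_i+a_{i+1}+a_{i+2}\le k$ and
rigged partitions with parts at most $k$. We give a short proof of their
theorem. It rests on a closed formula for the bijection: the sequence is the
second difference of a maximum taken over the subsets of the rigged partition.
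One exchange lemma replaces the analysis of particle collisions. The images of
the configurations with given $a_0,a_1$, or with bounded support, are read off
from the formula, and the polynomial identities follow.
\end{abstract}
\maketitle

\section{Introduction}

Fix $k\ge1$. This paper gives a short proof of the theorem of Feigin, Jimbo,
Miwa, Mukhin and Takeyama \cite{FJMMT1} which matches the following two graded
sets. The first consists of the finitely supported sequences
$\ba=(a_i)_{i\ge0}$ of non-negative integers with
\begin{equation}\label{ADM}
a_i+a_{i+1}+a_{i+2}\le k,
\end{equation}
graded by $d(\ba)=\sum_i ia_i$. The second consists of the rigged partitions
$(\lambda,\rho)$. The parts $\lambda_p$ are at most $k$, and they carry
integers $\rho_p\ge0$ which weakly decrease along equal parts. We regard
$(\lambda,\rho)$ as a finite multiset $X$ of \emph{particles} $p$, with weights
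$\lambda_p$ and riggings $\rho_p$. For $J\subset X$ set
\[
\lambda(J)=\sum_{p\in J}\lambda_p,\qquad
d(J)=\sum_{p\in J}\rho_p+\sum_{\{p,p'\}\subset J}A_{\lambda_p,\lambda_{p'}},
\]
where the last sum is over two-element subsets, and
\[
A_{l,l'}=2\min(l,l')+(l+l'-k)_+,\qquad (x)_+=\max(x,0).
\]
The degree of $X$ is $d(X)$. We prove that the formula
\begin{equation}\label{TAU}
a_n=\tau_{n+1}-2\tau_n+\tau_{n-1},\qquad
\tau_n=\max_{J\subset X}\bigl(n\lambda(J)-d(J)\bigr)
\end{equation}
defines a degree preserving bijection $X\mapsto\ba$ (Theorem \ref{MAIN}), and
that it is the bijection of \cite{FJMMT1} (Remark \ref{SAME}). Summing over the
riggings, with $m_j$ particles of weight $j$, gives the fermionic formula
\begin{equation}\label{FERM}
\sum_{\ba}q^{d(\ba)}=\sum_{m_1,\dots,m_k\ge0}
\frac{q^{Q(\bm)}}{(q)_{m_1}\cdots(q)_{m_k}},
\end{equation}
where $(q)_m=\prod_{i=1}^m(1-q^i)$ and
$Q(\bm)=\frac12\sum_{i,j}A_{i,j}m_im_j-\frac12\sum_jA_{j,j}m_j$.

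The refinements obtained in \cite{FJMMT1} also follow from \eqref{TAU}. The
first two entries of $\ba$ are given by
\begin{equation}\label{INIT}
a_0=\max_p\,(\lambda_p-\rho_p)_+,\qquad
2a_0+a_1=\max_p\,(2\lambda_p-\rho_p)_+,
\end{equation}
an empty maximum being $0$. We have $a_i=0$ for all $i>N$ if and only if
\begin{equation}\label{BOUND}
\rho_p\le N\lambda_p-\sum_{p'\ne p}A_{\lambda_p,\lambda_{p'}}
\quad\text{for all }p.
\end{equation}
Together these yield the polynomial identities (Theorem \ref{POL}).

We recall some earlier work. Condition \eqref{ADM} labels Primc's monomial bases
for $\widehat{\mathfrak{sl}}_3$ \cite{P}. Fermionic formulas with $2k$ summation
variables were obtained by algebraic methods in \cite{FJMMT2,J,JP}. For one
special initial condition, \cite{FJMMT2} also derives a formula of type
\eqref{FERM} from vertex operators. These methods do not give the bijection, and
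the only earlier proof of it that we know is the one in \cite{FJMMT1}. There
the heaviest particle is moved to the right until it is free. For the condition
$a_i+a_{i+1}\le k$, such particle motion goes back to Warnaar \cite{W}; see also
\cite{DJK}. The hard part of \cite{FJMMT1} is to find what happens to the
lighter particles when a heavy one passes them. This is done by classifying the
possible local histories of the passage.

We keep from \cite{FJMMT1} the weight of a configuration, the right move, and
two elementary properties of this move, which we reprove as Propositions
\ref{MOVE} and \ref{FREE}. Formula \eqref{TAU} is modelled on the ultradiscrete
tau function by which Kuniba, Sakamoto and Yamada \cite{KS,KSY} describe the
Kerov--Kirillov--Reshetikhin bijection. Comparing sums of two such maxima by
optimizing over signs is a known technique for ultradiscrete soliton equations;
see \cite{N,NT}. The splitting \eqref{SPLIT} of the matrix $A$ parallels the
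arrangement of level one factors in \cite{FJMMT2,JP}. No result of these papers
is assumed below.

The idea of the proof is that the right move should raise a single rigging by
$1$. For example, let $k=3$ and $X=\{(3,\rho),(1,0)\}$, so that
\[
\tau_n=\max(0,\ n,\ 3n-\rho,\ 4n-\rho-3).
\]
For $\rho=0,1,\dots,6$, the entries $a_0a_1a_2a_3$ are
\[
3001,\quad2101,\quad1201,\quad1111,\quad1021,\quad1012,\quad1003.
\]
The whole collision is contained in the formula, and we never have to follow it.
In Section 2 we prove an exchange lemma, using the minima of
$u^2+uv+v^2-e(u+v)$ on $\Z^2$. In Section 3 we deduce that the right move acts
on $X$ as expected, and that this action can be reversed. Bijectivity follows by
induction. Section 4 treats the boundary conditions.

\section{Right move and tau function}

It is convenient to allow negative sites and negative riggings. Let $C$ be the
set of finitely supported sequences $\ba=(a_i)_{i\in\Z}$ of non-negative
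integers satisfying \eqref{ADM}. Set $|\ba|=\sum_ia_i$ and
\begin{gather*}
S_i=a_i+a_{i+1},\qquad T_i=a_i+a_{i+1}+a_{i+2},\\
L_i=T_{i-1}+T_i=S_{i-1}+S_i+S_{i+1}.
\end{gather*}
Let $\delta_i$ be the sequence with a single $1$ at the site $i$, and put
$M_i\ba=\ba-\delta_i+\delta_{i+1}$. The operation $M_i$
\begin{equation}\label{EFFECT}
\begin{aligned}
&\text{raises }S_{i+1},\ T_{i+1},\ L_{i+1},\ L_{i+2}\text{ by }1,\\
&\text{lowers }S_{i-1},\ T_{i-2},\ L_{i-1},\ L_{i-2}\text{ by }1,
\end{aligned}
\end{equation}
and fixes all other $S_j,T_j,L_j$.

\begin{dfn}
The \emph{weight} of $\ba\in C$ is $l=\max_i\max(S_i,L_i-k)$. Suppose that
$\ba\ne0$, so that $1\le l\le k$. A site $i$ is \emph{tight} if $S_i=l$ or
$L_i=k+l$. The \emph{right move} is $M_+\ba=M_i\ba$, where $i$ is the largest
tight site.
\end{dfn}

Since $T_i\ge S_i$ and $T_i\ge L_i-k$, we have
\begin{equation}\label{TL}
T_i\ge l\quad\text{if $i$ is tight.}
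\end{equation}

\begin{prop}\label{MOVE}
If $\ba\in C$ has weight $l\ge1$, then $M_+\ba$ belongs to $C$ and has
weight $l$.
\end{prop}
\begin{proof}
Let $i$ be the largest tight site. Then $S_{i+1}<l$ and $L_{i+1},L_{i+2}<k+l$.
By \eqref{TL}, $a_i=T_i-S_{i+1}>0$ and $T_{i+1}=L_{i+1}-T_i<k$. Now apply
\eqref{EFFECT}, noting that $S_i$ and $L_i$ do not change.
\end{proof}

\begin{prop}\label{FREE}
Let $\ba\in C$ have weight $l\ge1$. There is $\bar\ba\in C$ such that, for every
large $N$, we have $M_+^t\ba=\bar\ba+l\delta_N$ for some $t\ge0$.
\end{prop}
\begin{proof}
Suppose that $\ba$ is supported in $i\le N_0$. The right move keeps $|\ba|$ and
raises $d(\ba)$, so the support eventually leaves this range. Just before it
first does so, $N_0$ is tight. By \eqref{TL} and $S_{N_0}\le l$, the
configuration is then $\bar\ba+l\delta_{N_0}$, with $\bar\ba\in C$ supported in
$i<N_0$. Next, consider a configuration
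$\bar\ba+(l-c)\delta_N+c\delta_{N+1}$ of weight $l$, with $N\ge N_0$ and
$0\le c<l$. Its largest tight site is $N$, by \eqref{TL}. So $M_+$ raises $c$
by $1$, and the assertion follows by iteration.
\end{proof}

Let $R$ be the set of finite multisets of particles $(\lambda_p,\rho_p)$ with
$1\le\lambda_p\le k$ and $\rho_p\in\Z$. Repeated particles count as different
elements when we form subsets.

\begin{dfn}
For $X\in R$, $J\subset X$ and $n\in\Z$, set $w_n(J)=n\lambda(J)-d(J)$ and
$\tau_n=\tau_n(X)=\max_Jw_n(J)$. A subset attaining the maximum is
\emph{$n$-optimal}. We denote by $\kappa(X)$ the sequence $\ba$ given by
\eqref{TAU}.
\end{dfn}

The function $n\mapsto\tau_n$ is convex, so $a_n\ge0$. The only $n$-optimal set
is $\emptyset$ for $n\ll0$, and $X$ for $n\gg0$. Hence $\ba$ is finitely
supported and
\begin{equation}\label{SUM}
\tau_n=\sum_i(n-i)_+\,a_i.
\end{equation}
Taking $n$ large, we get
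\begin{equation}\label{DEG}
|\ba|=\lambda(X),\qquad d(\ba)=d(X).
\end{equation}
We also have
\begin{equation}\label{STL}
\begin{aligned}
S_n&=\tau_{n-1}+\tau_{n+2}-\tau_n-\tau_{n+1},\\
L_n&=\tau_{n-2}+\tau_{n+3}-\tau_n-\tau_{n+1},\\
T_n&=\tau_{n-1}+\tau_{n+3}-\tau_n-\tau_{n+2}.
\end{aligned}
\end{equation}

\begin{lem}\label{FAR}
Let $Y\in R$ and $1\le l\le k$. Let $Y_N$ be obtained from $Y$ by adding a
particle of weight $l$ and rigging $lN-\sum_{p\in Y}A_{l,\lambda_p}$. Then
$\kappa(Y_N)=\kappa(Y)+l\delta_N$ for large $N$.
\end{lem}
\begin{proof}
We have $\tau_n(Y_N)=\max\bigl(\tau_n(Y),\,l(n-N)+\tau'_n\bigr)$, where
\[
\tau'_n=\max_{J\subset Y}
\Bigl(w_n(J)+\sum_{p\in Y\setminus J}A_{l,\lambda_p}\Bigr).
\]
The difference $\tau'_n-\tau_n(Y)$ is independent of $N$, bounded in $n$, and
zero for $n\gg0$. So if $N$ is large, $\tau_n(Y_N)=\tau_n(Y)+l(n-N)_+$ for
all $n$.
\end{proof}

To estimate \eqref{STL} we exchange particles between two subsets. Fix disjoint
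subsets $I$ and $D=\{p_1,\dots,p_s\}$ of $X$, numbered so that
$\lambda_{p_1}\ge\dots\ge\lambda_{p_s}$. Ties may be ordered in any way. Set
$\mu=\lambda_{p_1}$, or $\mu=0$ if $s=0$. A \emph{distribution} is a pair
$(J,K)$ with $J\cap K=I$ and $J\cup K=I\cup D$. The \emph{alternating}
distribution $(J^\circ,K^\circ)$ has $p_1,p_3,\ldots\in K^\circ$ and
$p_2,p_4,\ldots\in J^\circ$. Note that every pair of subsets of $X$ is a
distribution for suitable $I$ and $D$.

\begin{lem}\label{EX}
Let $n\in\Z$ and $W=w_n(J^\circ)+w_{n+1}(K^\circ)$.

{\rm(i)} Every distribution satisfies
\begin{align}
w_n(J)+w_{n+1}(K)&\le W,\label{E1}\\
w_{n-1}(J)+w_{n+2}(K)&\le W+\mu,\label{E3}\\
w_{n-2}(J)+w_{n+3}(K)&\le W+k+\mu,\label{E5}\\
w_{n-1}(J)+w_{n+3}(K)&\le w_n(J^\circ)+w_{n+2}(K^\circ)+k.\label{E4}
\end{align}

{\rm(ii)} Let $s\ge1$. Either some distribution gives equality in \eqref{E3} or
\eqref{E5}, or some distribution with $p_1\in J$ gives equality in \eqref{E1}.
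\end{lem}
\begin{proof}
Put $\sigma_p=1$ for $p\in K\setminus J$ and $\sigma_p=-1$ for
$p\in J\setminus K$. The number of sets among $J,K$ which contain two given
particles $p,p'\in D$ is $(1+\sigma_p\sigma_{p'})/2$. Therefore
\[
w_m(J)+w_{m+e}(K)=c+\frac e2\sum_{p\in D}\sigma_p\lambda_p
-\frac14\sum_{p,p'\in D}\sigma_p\sigma_{p'}A_{\lambda_p,\lambda_{p'}},
\]
where $c$ depends only on $I$, $D$ and $2m+e$. The last sum is over all ordered
pairs; its diagonal terms do not depend on the signs.

We encode a distribution by the walk $h_j=\sigma_{p_1}+\dots+\sigma_{p_j}$,
$0\le j\le s$. Every walk from $h_0=0$ with steps $\pm1$ occurs, and the
alternating one is $0,1,0,1,\ldots$. Let $\nu(x)$ be the number of $p\in D$ with
$\lambda_p\ge x$. The sum of $\sigma_p$ over these $p$ is $h_{\nu(x)}$. With
$[\,\cdot\,]$ denoting the indicator of a condition, we have
\begin{equation}\label{SPLIT}
A_{l,l'}=\sum_{x=1}^k[l\ge x]\,\bigl(2\,[l'\ge x]+[l'\ge k+1-x]\bigr).
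\end{equation}
Substitute this and $\lambda_p=\sum_x[\lambda_p\ge x]$, and symmetrize under
$x\mapsto k+1-x$. The result is
\begin{equation}\label{QUAD}
w_m(J)+w_{m+e}(K)=c-\frac14\sum_{x=1}^kF_e\bigl(h_{\nu(x)},h_{\nu(k+1-x)}\bigr),
\end{equation}
where
\[
F_e(u,v)=u^2+uv+v^2-e(u+v).
\]

(i) Fix $x$, and write $(i,j)=(\nu(x),\nu(k+1-x))$ and $(u,v)=(h_i,h_j)$. The
corresponding values for the alternating walk are the residues
$\bar u,\bar v\in\{0,1\}$ of $u,v$ modulo $2$, and
$F_1(\bar u,\bar v)=\bar u\bar v$. Let $\theta$ be the number of nonzero entries
of $(i,j)$. The sum of $\theta$ over all $x$ is $2\mu$. By \eqref{QUAD}, the
four inequalities follow, in order, from
\begin{align}
F_1(u,v)&\ge\bar u\bar v,\label{F1}\\
F_3(u,v)&\ge\bar u\bar v-2\theta,\label{F3}\\
F_5(u,v)&\ge\bar u\bar v-2\theta-4,\label{F5}\\
F_4(u,v)&\ge F_2(\bar u,\bar v)-4.\label{F4}
\end{align}
The real minimum of $F_e$ is $-e^2/3$. So on $\Z^2$ we have $F_1\ge0$,
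$F_3\ge-3$, $F_4\ge-5$ and $F_5\ge-8$. Also $F_e\equiv uv\pmod2$ for odd $e$.
This gives \eqref{F1}, and it gives \eqref{F3} and \eqref{F5} when $\theta=2$.
If $\theta=1$, one of $u,v$ vanishes, and we use $F_3(0,v)=v(v-3)\ge-2$ and
$F_5(0,v)=v(v-5)\ge-6$. If $\theta=0$, then $u=v=0$. Finally, the right side of
\eqref{F4} is $-5$ unless $u,v$ are both even. In that case it is $-4$, and
$F_4(u,v)$ is even.

(ii) Let $\Gamma$ be the set of pairs $(i,j)$ which occur for $1\le x\le k$. We
look for a walk which gives equality at every point of $\Gamma$. As $\Gamma$ is
symmetric, we need only consider $i\le j$. As $\nu$ is monotone, no point of
$\Gamma$ is strictly larger than another in both coordinates.

\emph{Case 1: $(1,g)\in\Gamma$ for some even $g\ge2$.} Take the walk which runs
$0,1,2,1,2,\ldots$ up to $h_g=2$ and continues $3,2,3,2,\ldots$. If $i=0$, then
$j\ge g$, so $(u,v)$ is $(0,2)$ or $(0,3)$. If $i=1$, then $u=1$ and
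$v\in\{1,2,3\}$. If $i\ge2$, then $j\le g$, so $u,v\in\{1,2\}$. All these values
give equality in \eqref{F5}.

\emph{Case 2: Case 1 does not hold, and $(1,0)$ or $(1,1)$ is in $\Gamma$.} Then
$i\le1$, and $i=1$ forces $j$ to be odd. Take the walk $0,1,2,1,2,\ldots$. If
$\theta=0$, then $(u,v)=(0,0)$. If $\theta=1$, it is $(0,1)$ or $(0,2)$. If
$\theta=2$, it is $(1,1)$. All these values give equality in \eqref{F3}.

\emph{Case 3: $j$ is odd and $j\ge3$ whenever $(1,j)\in\Gamma$.} Change $h_1$ to
$-1$ in the alternating walk. Then $p_1\in J$, and equality in \eqref{F1} is kept
because $F_1(-1,1)=F_1(1,1)$.
\end{proof}

\section{Proof of the bijection}

Let $X\in R$ be nonempty, let $l$ be the largest weight in $X$, and let
$\ba=\kappa(X)$. We call the particles of weight $l$ \emph{heavy}. A heavy
particle with the largest rigging is a \emph{top} particle. We write $X+te_p$
for the result of adding $t$ to $\rho_p$.

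\begin{lem}\label{THR}
For each heavy $p$ there are integers $\alpha_p,\beta_p$ such that
\begin{align*}
\text{some $n$-optimal set contains $p$}&\iff n>\alpha_p,\\
\text{some $n$-optimal set omits $p$}&\iff n\le\beta_p.
\end{align*}
Moreover,
\begin{equation}\label{PM}
\kappa(X+e_p)=M_{\beta_p}\kappa(X),\qquad
\kappa(X)=M_{\alpha_p}\kappa(X-e_p).
\end{equation}
\end{lem}
\begin{proof}
Suppose that an $n$-optimal $J$ contains $p$ and an $(n+1)$-optimal $K$ omits
it. Take $p_1=p$. By \eqref{E1}, $J^\circ$ is $n$-optimal and $K^\circ$ is
$(n+1)$-optimal. Here $J^\circ$ omits $p$ and $K^\circ$ contains it. Hence the
first property always passes from $n$ to $n+1$, and the second from $n+1$ to
$n$. With the behaviour for $n\ll0$ and $n\gg0$, this gives $\alpha_p$ and
$\beta_p$. Since all $w_n(J)$ are integers,
\[
\tau_n(X+e_p)=\tau_n(X)-[n>\beta_p],\qquad
\tau_n(X-e_p)=\tau_n(X)+[n>\alpha_p].
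\]
Taking second differences, we get \eqref{PM}.
\end{proof}

\begin{prop}\label{TIGHT}
The sequence $\ba$ belongs to $C$ and has weight $l$. Moreover:
\begin{enumerate}
\item[(i)] $\beta_p$ is tight for every heavy $p$;
\item[(ii)] if $n$ is tight, then $\alpha_p\le n\le\beta_p$ for some heavy $p$;
\item[(iii)] if $p$ is a top particle, then $\kappa(X+e_p)=M_+\kappa(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply \eqref{E3}, \eqref{E5} and \eqref{E4} to subsets $J,K\subset X$ which
maximize their left sides. By \eqref{STL} we get $S_n\le l$, $L_n\le k+l$ and
$T_n\le k$. So $\ba\in C$, and its weight is at most $l$.

(i) Let $n=\beta_p$. Choose an $n$-optimal set omitting $p$, and an
$(n+1)$-optimal set, which must contain $p$. Apply Lemma \ref{EX} to this pair,
with $p_1=p$. By \eqref{E1}, $W=\tau_n+\tau_{n+1}$. Equality in \eqref{E1} with
$p\in J$ would give an $(n+1)$-optimal set omitting $p$, which is impossible. So
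equality is attained in \eqref{E3} or \eqref{E5}. By \eqref{STL}, $S_n\ge l$ or
$L_n\ge k+l$. Thus the weight is exactly $l$, and $n$ is tight.

(ii) If $S_n=l$, take $J$ to be $(n-1)$-optimal and $K$ to be $(n+2)$-optimal.
Then \eqref{E3} reads $\tau_n+\tau_{n+1}+l\le W+\mu$. If $L_n=k+l$, we get the
same inequality from \eqref{E5}. It forces $\mu=l$ and $W=\tau_n+\tau_{n+1}$.
So $p_1$ is heavy, the $n$-optimal set $J^\circ$ omits it, and the
$(n+1)$-optimal set $K^\circ$ contains it.

(iii) Let $p'$ be heavy. If an $n$-optimal set omits $p'$ and contains $p$, it
stays optimal when $p$ is replaced by $p'$, since $\rho_{p'}\le\rho_p$. Hence
$\beta_{p'}\le\beta_p$. By (i) and (ii), $\beta_p$ is the largest tight site.
Now use \eqref{PM}.
\end{proof}

Next we show that the right move can be undone inside the image of $\kappa$.

\begin{lem}\label{BLOCK}
If $p$ is heavy and $\alpha_p<n\le\beta_p$, then $\ba$ satisfies
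\begin{equation}\label{BL}
\max(S_{n-1}-l,\ L_{n-1}-k-l,\ L_{n-2}-k-l)=0.
\end{equation}
\end{lem}
\begin{proof}
Assume first that $p$ is the only heavy particle. Put $j=\alpha_p$ and
$\ba'=\kappa(X-e_p)$. By \eqref{PM} and Proposition \ref{TIGHT}\,(iii),
$M_j\ba'=\ba=M_+\ba'$. So $j$ is the largest tight site of $\ba'$, and it is
also tight for $\ba$. This settles the case $n=j+1$. Otherwise the site
$\beta_p\ge n\ge j+2$ is tight for $\ba$ but not for $\ba'$. By \eqref{EFFECT}
we must have $\beta_p=n=j+2$, and $\ba$ has $L_{j+2}=k+l$ and $S_{j+3}<l$. Then
\[
S_j=S_{j+3}+L_{j+1}-L_{j+2}<l.
\]
Since $j$ is tight, $L_{n-2}=L_j=k+l$.

In general we break the ties by scaling. For an integer $t\ge2$, replace $k$ by
$tk$, and define $X_t$ as follows. Each $p'\ne p$ becomes
$(t\lambda_{p'}-1,t\rho_{p'})$, and $p$ becomes $(tl,t\rho_p+c_t)$. The
hypothesis $\alpha_p<n\le\beta_p$ says that
\[
\max_{J\ni p}w_n(J)=\max_{J\not\ni p}w_n(J).
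\]
We choose the integer $c_t$ so that this equality also holds for $X_t$. Apart
from the term $c_t$, each $w_m(J)$ is replaced by $tw_m(J)+O(1)$ as
$t\to\infty$, with $m$ fixed. Hence $c_t=O(1)$, and
$\tau_m(X_t)=t\tau_m(X)+O(1)$. The left side of \eqref{BL} for $X_t$ is
therefore $t$ times that for $X$, plus $O(1)$. It vanishes for every $t$,
because $p$ is the only heavy particle of $X_t$. So it vanishes for $X$.
\end{proof}

\begin{prop}\label{BACK}
Let $\mathbf b\in C$ be nonzero. If $M_+\mathbf b\in\kappa(R)$, then
$\mathbf b\in\kappa(R)$.
\end{prop}
\begin{proof}
Write $\ba=M_+\mathbf b=M_n\mathbf b=\kappa(X)$. Both $\ba$ and $\mathbf b$ have
the same weight $l$, and $n$ is tight for both. By Proposition
\ref{TIGHT}\,(ii), $\alpha_p\le n\le\beta_p$ for some heavy $p$. The move $M_n$
has lowered $S_{n-1}$, $L_{n-1}$ and $L_{n-2}$, so \eqref{BL} fails for $\ba$.
Hence $n=\alpha_p$, and \eqref{PM} gives $\mathbf b=\kappa(X-e_p)$.
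\end{proof}

Let $C_{\rm pos}\subset C$ be defined by $a_i=0$ for $i<0$, and let
$R_{\rm pos}\subset R$ be defined by $\rho_p\ge0$ for all $p$. These are the two
sets of the introduction.

\begin{thm}\label{MAIN}
The map $\kappa:R\to C$ is a bijection, and it restricts to a bijection
$R_{\rm pos}\to C_{\rm pos}$. It preserves degrees, and the weight of
$\kappa(X)$ is the largest weight in $X$ {\rm(}or $0$ if $X=\emptyset${\rm)}.
In particular, \eqref{FERM} holds.
\end{thm}
\begin{proof}
The degree and the weight were found in \eqref{DEG} and Proposition \ref{TIGHT}.
We show by induction on $|\ba|$ that each $\ba\in C$ has exactly one preimage.
For $\ba=0$ it is $\emptyset$, by \eqref{DEG}. Let $\ba$ have weight $l\ge1$.

Take $\bar\ba$ from Proposition \ref{FREE}. Since $|\bar\ba|=|\ba|-l$, we have
$\bar\ba=\kappa(Y)$ for some $Y$. By Lemma \ref{FAR}, $M_+^t\ba\in\kappa(R)$ for
some $t$. Applying Proposition \ref{BACK} $t$ times, we get $\ba\in\kappa(R)$.

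Now let $\ba=\kappa(X)$, and let $p$ be a top particle. By Proposition
\ref{TIGHT}\,(iii), $M_+^t\ba=\kappa(X+te_p)$ for all $t\ge0$. For fixed $n$ and
large $t$, we have $\tau_n(X+te_p)=\tau_n(X\setminus\{p\})$. So $\ba$ determines
$\kappa(X\setminus\{p\})$, and by induction it determines $X\setminus\{p\}$.
Then \eqref{DEG} determines $\lambda_p$ and $\rho_p$.

Finally, by \eqref{SUM}, $\ba\in C_{\rm pos}$ if and only if $\tau_0=0$. This
means that $d(J)\ge0$ for all $J\subset X$. Since $A_{l,l'}\ge0$, it holds if
and only if all $\rho_p\ge0$.
\end{proof}

\begin{rem}\label{SAME}
In the notation of this proof, let $M_+^t\ba=\bar\ba+l\delta_N$ with $N$ large.
Injectivity gives $X+te_p=Y_N$. Comparing the top particles, we find
\[
X\setminus\{p\}=\kappa^{-1}(\bar\ba),\qquad\lambda_p=l,\qquad
\rho_p=lN-t-\sum_{p'\ne p}A_{l,\lambda_{p'}}.
\]
This is the recursion which defines the particle content and the rigging in
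\cite[Section 2]{FJMMT1}. So $\kappa^{-1}$ is the map $\iota$ of that paper.
\end{rem}

\section{Polynomial identities}

In this section we derive the boundary conditions from the tau function. Let
$X\in R_{\rm pos}$ and $\ba=\kappa(X)$. For $a,b\ge0$ set
\begin{align*}
r_{a,b}(j)&=\max(0,\ j-a,\ 2j-2a-b)\qquad(1\le j\le k),\\
R[a,b]&=\{X\in R_{\rm pos};\ \rho_p\ge r_{a,b}(\lambda_p)\text{ for all }p\}.
\end{align*}
Set $R[a,b]=\emptyset$ if $a=-1$ or $b=-1$. For $a+b\le k$, the values of
$r_{a,b}$ are
\[
\underbrace{0,\dots,0}_a,\ \underbrace{1,2,\dots,b}_b,\
\underbrace{b+2,b+4,\dots,2k-2a-b}_{k-a-b},
\]
and $r_{a,b}=r_{a,k-a}$ for $a\le k<a+b$. This agrees with the conventions of
\cite{FJMMT1}.

\begin{thm}\label{AB}
The equalities \eqref{INIT} hold. For $a,b\ge0$, the configurations in
$C_{\rm pos}$ with $a_0=a$ and $a_1=b$ correspond under $\kappa$ to
\[
R[a,b]\setminus\bigl(R[a-1,b+2]\cup R[a,b-1]\bigr).
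\]
\end{thm}
\begin{proof}
By \eqref{SUM}, $\tau_1=a_0$ and $\tau_2=2a_0+a_1$. Let $n\le2$, and let $J$ have
at least two elements. Removing a lightest particle $p$ from $J$ lowers $d(J)$
by at least $2\lambda_p$, so it does not lower $w_n(J)$. Hence some $n$-optimal
set has at most one element. This proves \eqref{INIT}.

It follows that $R[a,b]$ corresponds to the conditions $a_0\le a$ and
$2a_0+a_1\le2a+b$. Therefore
\begin{equation}\label{DIFF}
\kappa\bigl(R[a,b]\setminus R[a-1,b+2]\bigr)
=\{\ba\in C_{\rm pos};\ a_0=a,\ a_1\le b\}.
\end{equation}
An element of this set comes from $R[a,b-1]$ exactly when $a_1<b$.
\end{proof}

\begin{thm}\label{NN}
We have $a_i=0$ for all $i>N$ if and only if \eqref{BOUND} holds.
\end{thm}
\begin{proof}
By \eqref{SUM} and \eqref{DEG}, $\tau_N-w_N(X)=\sum_i(i-N)_+a_i$. So the
condition on $\ba$ says that $X$ is $N$-optimal. Let $v_p$ be the right side of
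\eqref{BOUND} minus $\rho_p$. For $J\subset X$ we have
\[
w_N(X)-w_N(X\setminus J)
=\sum_{p\in J}v_p+\sum_{\{p,p'\}\subset J}A_{\lambda_p,\lambda_{p'}}.
\]
This is non-negative for all $J$ if and only if all $v_p\ge0$.
\end{proof}

Fix $N\ge0$ and $1\le l\le k$. For $\bm=(m_1,\dots,m_l,0,\dots,0)$, put
\[
P_j=jN-\sum_iA_{j,i}m_i+A_{j,j}.
\]
Set $\chi_{-1,b}=0$, and for $a,b\ge0$ set
\[
\chi_{a,b}=\sum_{m_1,\dots,m_l\ge0}q^{Q(\bm)+\sum_jr_{a,b}(j)m_j}
\prod_{j:\,m_j\ne0}\genfrac{[}{]}{0pt}{}{P_j-r_{a,b}(j)+m_j}{m_j}.
\]
Here $\genfrac{[}{]}{0pt}{}{n}{m}$ is $(q)_n/((q)_m(q)_{n-m})$ if $0\le m\le n$,
and $0$ otherwise.

\begin{thm}\label{POL}
Let $a,b\ge0$. The sum of $q^{d(\ba)}$ over all $\ba\in C_{\rm pos}$ of weight
at most $l$, with $a_0=a$, $a_1=b$ and $a_i=0$ for $i>N$, is equal to
\[
\begin{cases}
\chi_{a,b}-\chi_{a-1,b+2}-\chi_{a,b-1}+\chi_{a-1,b+1}&\text{if }b>0,\\
\chi_{a,0}-\chi_{a-1,2}&\text{if }b=0.
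\end{cases}
\]
\end{thm}
\begin{proof}
By Theorems \ref{MAIN} and \ref{NN}, the conditions on the weight and the
support mean that $\lambda_p\le l$ and $\rho_p\le P_{\lambda_p}$ for all $p$.
The multisets of $m\ge1$ integers between $r$ and $P$, counted by their sum,
have the generating function $q^{rm}\genfrac{[}{]}{0pt}{}{P-r+m}{m}$. So
$\chi_{a,b}$ is the sum of $q^{d(X)}$ over the $X\in R[a,b]$ which satisfy these
conditions. Since $R[a-1,b+2]\subset R[a,b]$, we see from \eqref{DIFF} that
$\chi_{a,b}-\chi_{a-1,b+2}$ counts the configurations with $a_0=a$ and
$a_1\le b$. If $b>0$, subtract the same expression for $b-1$.
\end{proof}

\begin{thebibliography}{FJMMT2}

\bibitem[DJK]{DJK}
J. Dousse, F. Jouhet and I. Konan,
Combinatorial approach to Andrews--Gordon and Bressoud type identities,
arXiv:2403.05414.

\bibitem[FJMMT1]{FJMMT1}
B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama,
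Particle content of the $(k,3)$-configurations,
Publ. RIMS {\bf40} (2004), 163--220; arXiv:math/0212348.

\bibitem[FJMMT2]{FJMMT2}
B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama,
Fermionic formulas for $(k,3)$-admissible configurations,
Publ. RIMS {\bf40} (2004), 125--162; arXiv:math/0212347.

\bibitem[J]{J}
M. Jerkovi\'c,
Character formulas for Feigin--Stoyanovsky's type subspaces of standard
$\mathfrak{sl}(3,\mathbb C)^{\sim}$-modules, arXiv:1105.2927.

\bibitem[JP]{JP}
M. Jerkovi\'c and M. Primc,
Quasi-particle fermionic formulas for $(k,3)$-admissible configurations,
arXiv:1107.3900.

\bibitem[KS]{KS}
A. Kuniba and R. Sakamoto,
The Bethe ansatz in a periodic box-ball system and the ultradiscrete Riemann
theta function, arXiv:math/0606208.

\bibitem[KSY]{KSY}
A. Kuniba, R. Sakamoto and Y. Yamada,
Tau functions in combinatorial Bethe ansatz,
Nuclear Phys. B {\bf786} (2007), 207--266; arXiv:math/0610505.

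\bibitem[N]{N}
H. Nagai,
A new expression of soliton solution to the ultradiscrete Toda equation,
arXiv:0804.2324.

\bibitem[NT]{NT}
H. Nagai and D. Takahashi,
Bilinear equations and B\"acklund transformation for generalized ultradiscrete
soliton solution, arXiv:1003.2016.

\bibitem[P]{P}
M. Primc,
Vertex operator construction of standard modules for $A_n^{(1)}$,
Pacific J. Math. {\bf162} (1994), 143--187.

\bibitem[W]{W}
S. O. Warnaar,
The Andrews--Gordon identities and $q$-multinomial coefficients,
Comm. Math. Phys. {\bf184} (1997), 203--232.

\end{thebibliography}
\end{document}
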